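# Implementing Matrix Product States at the Depth of a GHZ State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matrix product states are a standard input for quantum simulation, and the depth needed to prepare them is a basic cost. The $N$-qubit GHZ state needs about $\log_2N$ layers of two-qubit gates. The known tree circuits for a general matrix product state multiply this by a factor that grows with the bond dimension. We remove that factor. Every matrix product state of fixed bond dimension can be prepared, to any inverse-polynomial error, in depth $(1+o(1))\log_2N$ with $O(N)$ one-qubit and CNOT gates between arbitrary pairs of qubits. No ancillas, measurements, translation invariance or spectral gap are needed. The leading constant is optimal. For the W state we give an exact circuit of depth $\log_2N+O(\sqrt{\log N})$, which is also optimal to leading order.

## I. Introduction and motivation

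Quantum computers were first proposed as simulators of quantum systems [1]. A simulation begins by loading a state, and in one dimension the usual choice is a matrix product state (MPS) [2]. Bhatia and Saggi [3] gave circuits for GHZ and W states on up to four qubits, and concluded that any MPS can be efficiently implemented on a quantum computer. Since qubits decohere, it is natural to ask how shallow such an implementation can be.

An MPS with $N$ sites and bond dimension $\chi$ can be generated sequentially in depth linear in $N$ [4]. With all-to-all connectivity, rewriting it as a balanced tree gives depth $O(\chi^6\log N)$ [5–7]; see the comparison in [9]. Doubly logarithmic depth is possible for normal, short-range correlated states [8,9], but not for all MPS. For the W state, the tree of Cruz et al. [10] spends at least two CNOT layers on each doubling of the system. All Dicke states are now known to have ancilla-free circuits of depth $O(\log N)$ [11].

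Measurements or unbounded fan-out gates allow much smaller depth [12–14]. These are additional resources: a single fan-out to $N$ qubits already costs $\log_2N$ ordinary layers. To our knowledge, the optimal coefficient of $\log_2N$ for general MPS in the ordinary circuit model has not been determined.

In this paper we show that the coefficient is one for every fixed $\chi\ge2$. The proof has two parts.

1. States with few domain walls can be generated at one doubling per layer, by moving all slow operations off the critical path. This is in the spirit of the adders of Khrapchenko and Brent [15].
2. Outside a small fraction of length scales, every MPS is locally equivalent to a state with few domain walls. This uses the picture of renormalization fixed points [8,16] and the idea, from Simon's factorization forests [17], of cutting a long product into idempotent blocks. Almost idempotent channels were studied by Kitaev [18].

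Section II recalls matrix product states. Section III treats the GHZ state, the W state and the general case, in that order. Section IV concludes. All results are analytical.

## II. Matrix product state

An $N$-qubit MPS of bond dimension $\chi$ is a unit vector
$$|\psi\rangle=\sum_{\sigma_1,\dots,\sigma_N\in\{0,1\}}\mathrm{Tr}\big[M_1^{\sigma_1}\cdots M_N^{\sigma_N}\big]\,|\sigma_1\cdots\sigma_N\rangle,\tag{1}$$
where the $M_i^\sigma$ are arbitrary $\chi\times\chi$ matrices. Two examples have $\chi=2$.

- *GHZ state.* Up to normalization, $(|0^N\rangle+|1^N\rangle)/\sqrt2$ is given by $M^\sigma=|\sigma\rangle\langle\sigma|$.
- *W state.* Let $e_i$ be the string with a single one at position $i$. The state $\sum_i\alpha_i|e_i\rangle$ is given by $M_i^0=\mathbb 1$ and $M_i^1=\alpha_i|0\rangle\langle1|$, with the last matrices multiplied on the right by $|1\rangle\langle0|$. The W state has $\alpha_i=N^{-1/2}$.

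The state (1) has Schmidt rank at most $D=\chi^2$ between any initial segment and the rest. Hence [4] there are isometries $V_i:\mathbb C^D\to\mathbb C^2\otimes\mathbb C^D$ with
$$V_N\cdots V_1|0\rangle=|\psi\rangle\otimes|0\rangle.\tag{2}$$
Each $V_i$ emits one qubit and updates a $D$-dimensional memory.

For an interval $I$ of qubits, let $V_I$ be the product of its isometries. Tracing out the emitted qubits gives a channel $\Phi_I$ on the $D\times D$ matrices $\mathcal M_D$. The *code space*
$$\mathcal C_I=\mathrm{span}\{\langle j|V_I|i\rangle:\ 0\le i,j<D\}$$
is a subspace of the qubits of $I$ of dimension at most $D^2$. We store it in a register of $q=\lceil2\log_2D\rceil$ qubits.

If $I$ is divided into consecutive intervals $I_1,\dots,I_m$, then
$$\mathcal C_I\subseteq\mathcal C_{I_1}\otimes\cdots\otimes\mathcal C_{I_m}.$$
To *split* $I$ means to implement this inclusion on the registers. Repeated halving gives an exact *ordinary split* of depth $O_D(\log m)$ with $O_D(m)$ gates and qubits. This is the known tree construction.

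## III. Circuit results

Our circuits consist of one-qubit gates and CNOT gates between any two qubits. The depth counts all layers, including one-qubit layers. Workspace starts in $|0\rangle$ and must be returned to it. Logarithms are base two, and
$$t=\lceil\sqrt{\log N}\rceil,\qquad b=2^t.$$
We use the following standard operations.

- *Small gates.* A unitary on $O(1)$ qubits has an exact circuit with $O(1)$ gates [19].
- *Copying and parity.* A bit can be copied to $b$ qubits in $t+O(1)$ layers. The parity of $b$ bits can be computed in the same depth, leaving partial sums in the workspace.
- *Tables.* A function from $O(t)$ bits to $2^{O(t)}$ bits can be XORed into a register in depth $O(t)$, with $2^{O(t)}$ gates and qubits. One copies the input and tests all its values in parallel.
- *Controlled preparation.* Any map $|z\rangle|0\rangle\mapsto|z\rangle|\phi_z\rangle$ on $O(t)$ qubits has an exact circuit with the same resources [20].

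**Theorem 1.** *Fix $\chi$, $c>0$ and $\delta>0$, and let $N$ exceed a threshold depending only on these. For every $N$-qubit MPS $|\psi\rangle$ of bond dimension $\chi$, there is a circuit $U$ on exactly $N$ qubits, with $O(N)$ gates and depth at most $(1+\delta)\log N$, such that*
$$\big\|U|0^N\rangle-|\psi\rangle\big\|\le N^{-c}.$$

The proof is completed in Section III E.

### A. GHZ state

A Hadamard gate and $\lceil\log N\rceil$ CNOT layers prepare the GHZ state. The following bounds show that the coefficient in Theorem 1 cannot be lowered. They are light-cone arguments of a familiar kind (compare [21,22]), included for completeness.

**Theorem 2.** *Let $U$ have $d$ layers of arbitrary two-qubit gates and any number of ancillas.*

*(a) If $N$ of its output qubits are within trace distance $1/4$ of the GHZ state, then $d\ge\log N-1$.*

*(b) If its output is the $N$-qubit W state tensored with a state $|\phi\rangle$ of the ancillas, then $d\ge\log N$.*

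*Proof.* (a) Let $Z_{\rm tot}=\sum_{i\le N}Z_i$. The hypothesis gives $\langle Z_{\rm tot}^2\rangle\ge3N^2/4$ and $|\langle Z_{\rm tot}\rangle|\le N/2$. So the variance of $Z_{\rm tot}$ is at least $N^2/2$.

Put $y_i=U^\dagger(Z_i-\langle Z_i\rangle)U|0\rangle$. This vector has norm at most one. It is supported on nonzero strings whose ones lie in the backward light cone of output $i$. Each input qubit lies in at most $2^d$ such cones, so each string occurs in at most $2^d$ of the $y_i$. By Cauchy–Schwarz, the variance $\|\sum_iy_i\|^2$ is at most $2^dN$.

(b) The projectors $U|1\rangle\langle1|_jU^\dagger$ have a one-dimensional common kernel, spanned by $|W\rangle|\phi\rangle$. Each acts on at most $2^d$ qubits. If $2^d<N$, each misses some qubit $i\le N$ and commutes with $|0\rangle\langle1|_i$. That operator maps $|W\rangle$ to $N^{-1/2}|0^N\rangle$. Hence $|0^N\rangle|\phi\rangle$ also lies in the common kernel, a contradiction. ∎

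### B. W state

Unlike the GHZ circuit, a W circuit must erase information as well as copy it. We let the erasure follow behind the copying, at the same speed.

Consider a rooted tree with all leaves at level $h$ and at most $b$ children per node, carrying the following data.

- Each node $v$ has a register $\mathsf A_v$ of $O(1)$ qubits. Some of these hold a computational-basis value called the *marker*.
- $\mathcal H_v$ is a subspace of $\mathsf A_v$ spanned by vectors with definite markers.
- Each internal node has an isometry $\iota_v:\mathcal H_v\to\bigotimes_u\mathcal H_u$, where $u$ runs over its children.
- The marker of $v$ is a function $f_v$ of the children's markers. That is, $\iota_v$ sends a vector with marker $\mu$ to a superposition of marker lists $x$ with $f_v(x)=\mu$.
- Each non-root node has a second register $\mathsf B_v$ for a copy of its marker.

**Lemma 1.** *Let $\tau\le L$. Suppose each internal node $v$ has private workspace and four circuits:*

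1. *Prepare, of depth at most $L$, acts on the workspace.*
2. *Send, of depth at most $\tau$, acts on the workspace, on $\mathsf A_v$, and on the children's $\mathsf A_u$ and $\mathsf B_u$.*
3. *Clean, of depth at most $L$, acts on the workspace, on $\mathsf A_v$ and on the $\mathsf B_u$, but not on the $\mathsf A_u$.*
4. *Compute, of depth at most $\tau-1$, evaluates $f_v$ from the $\mathsf B_u$ into the workspace, possibly leaving intermediate results.*

*Suppose the first three together implement $\iota_v$, copy the children's markers into the $\mathsf B_u$, and reset $\mathsf A_v$ and the workspace. Then the composition of all $\iota_v$ can be implemented in depth $3L+(h+1)\tau+1$, with every register except the leaves' $\mathsf A$ registers reset.*

*Proof.* Let *Erase* XOR the value found by Compute into $\mathsf B_v$ and then reverse Compute. It has depth at most $\tau$. The root needs neither Compute nor Erase. Schedule a node at level $s$ as follows.

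| Operation | Start | End |
|---|---|---|
| Prepare | $0$ | $L$ |
| Send | $L+s\tau$ | $L+(s+1)\tau$ |
| Clean, then Compute | $L+(s+1)\tau$ | $3L+(s+1)\tau$ |
| Erase | $3L+(s+1)\tau$ | $3L+(s+2)\tau$ |

A parent releases $\mathsf A_u$ before Send starts at $u$. It releases $\mathsf B_u$ before Erase starts at $u$. Thus simultaneous operations use disjoint qubits.

The circuit is therefore equivalent to applying all $\iota_v$ from the top down, and then erasing the $\mathsf B_v$ from the top down. Each erasure succeeds because $\mathsf B_v=f_v((\mathsf B_u)_u)$ on the support of the state. One last layer erases the leaves' $\mathsf B$ registers using their $\mathsf A$ registers. ∎

**Theorem 3.** *Every unit vector $\sum_i\alpha_i|e_i\rangle$ on $N$ qubits has an exact ancilla-free circuit with $O(N)$ gates and depth $\log N+O(\sqrt{\log N})$.*

*Proof.* Divide the qubits into $N'=\lfloor N/\ell\rfloor$ blocks of between $\ell$ and $2\ell$ qubits, where $\ell$ is a constant chosen below. Use the blocks as leaves of a tree of height $h=\lceil(\log N')/t\rceil$.

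The register $\mathsf A_v$ is one qubit, which is also the marker. It records whether the excitation lies below $v$. Thus $\iota_v|0\rangle=|0\cdots0\rangle$ and $\iota_v|1\rangle=|\xi_v\rangle$. Here $|\xi_v\rangle$ is the single-excitation state of the children with the appropriate conditional amplitudes, chosen arbitrarily if $v$ has weight zero. The function $f_v$ is parity.

*Prepare* creates $|\xi_v\rangle$ in a helper register. It flips the first helper qubit and applies a binary tree of excitation-preserving two-qubit gates that fix $|00\rangle$.

*Send* makes one copy of $\mathsf A_v$ per child. It writes the AND of that copy and the corresponding helper qubit into $\mathsf A_u$ and $\mathsf B_u$.

*Clean* removes the copies and XORs each $\mathsf B_u$ into its helper qubit. The helper is now zero if $\mathsf A_v=1$, and is still $|\xi_v\rangle$ if $\mathsf A_v=0$. Reversing the binary tree leaves $1\oplus\mathsf A_v$ in its first qubit and zero elsewhere. Reset that qubit using $\mathsf A_v$. Then reset $\mathsf A_v$ using the parity of the $\mathsf B_u$.

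Lemma 1 applies with $\tau=t+O(1)$ and $L=O(t)$. Starting from $|1\rangle$ at the root, it gives depth $ht+O(h+t)=\log N+O(\sqrt{\log N})$.

The circuit uses $O(N')$ gates and qubits, with an absolute constant. For large enough $\ell$ it therefore fits in the $N$ available qubits, with each leaf's $\mathsf A$ register inside its block. Finally, a small gate on each block fixes $|0\cdots0\rangle$ and maps the excited leaf to the normalized part of the target on that block. ∎

### C. States with few domain walls

Let $\Sigma$ be an alphabet of size $Q$, a power of two. A *wall* of $y\in\Sigma^m$ is an index $i$ with $y_i\ne y_{i+1}$.

For a subspace $\mathcal S\subseteq(\mathbb C^Q)^{\otimes m}$ and an interval $v$ of positions, let $\mathcal S_v$ be the smallest subspace with $\mathcal S\subseteq\mathcal S_v\otimes(\text{rest})$. Call $\mathcal S$ *$(k,E)$-thin* if its vectors are supported on strings with at most $k$ walls and $\dim\mathcal S_v\le E$ for every interval $v$.

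**Lemma 2.** *Fix $Q,k,E,c'$, and let $2\le m\le N$. An isometry from a subspace of $O(1)$ qubits onto a $(k,E)$-thin space can be implemented with error at most $N^{-c'}$ in depth*
$$\log m+O(\sqrt{\log N}\,\log\log N),$$
*using $m\,2^{O(t)}$ gates and qubits.*

*Proof.* Take a tree of intervals of height $h=\lceil(\log m)/t\rceil$. Let $\mathcal H_v^*$ be the projection of $\mathcal S_v$ onto the span of the nonconstant strings, and put
$$\mathcal H_v=\mathrm{span}\{\text{constant strings on }v\}\oplus\mathcal H_v^*.$$
Then $\dim\mathcal H_v\le Q+E$ and $\mathcal H_v\subseteq\bigotimes_u\mathcal H_u$. Let $\iota_v$ be this inclusion.

Encode a constant string by its symbol, used as the marker, with zero data qubits. Encode $\mathcal H_v^*$ by the marker $*$ and $O(1)$ data qubits. At a leaf, the marker is the required output symbol. A small gate converts the input to the encoding at the root, so it remains to supply the circuits of Lemma 1.

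A list $x$ of children's markers that occurs has at most $k$ stars and at most $2k$ unequal neighbouring pairs. There are $2^{O(t)}$ such lists. Write
$$\iota_v=\sum_x|x\rangle\otimes K_x,\qquad \sum_xK_x^\dagger K_x=\mathbb 1,$$
omitting zero terms. The output of $K_x$ consists of $k$ data slots. Slot $i$ holds the data of the $i$th starred child, and unused slots are zero.

*Choosing a few candidates in advance.* We use the decomposition of a measurement into extremal ones [23]. The set
$$\Big\{\omega\ge0:\ \sum_x\omega_xK_x^\dagger K_x=\mathbb 1\Big\}$$
is a compact polytope defined by at most $\nu=(Q+E)^2$ real equations. Each vertex therefore has at most $\nu$ nonzero coordinates.

By Carathéodory's theorem, the all-ones vector is a convex combination $\sum_S\lambda_S\omega^S$ of $2^{O(t)}$ vertices. List the support of $\omega^S$ as $x(S,1),x(S,2),\dots$, and define the isometry
$$T_S=\sum_j\sqrt{\omega^S_{x(S,j)}}\;|j\rangle\otimes K_{x(S,j)}.$$
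It acts on $O(1)$ qubits. Moreover,
$$\sum_S\sqrt{\lambda_S}\,|S\rangle\otimes T_S=\sum_x|\phi_x\rangle\otimes K_x,\qquad|\phi_x\rangle=\sum_{(S,j):\,x(S,j)=x}\sqrt{\lambda_S\omega_x^S}\;|S,j\rangle,\tag{3}$$
and every $|\phi_x\rangle$ is a unit vector.

Write a unitary extension of $T_S$, including its overall phase, as a fixed circuit with $O(1)$ phase gates whose angles depend on $S$. Round these angles to $O(\log N)$ bits. Given the bits, each phase gate takes depth $O(\log\log N)$: copy its qubit, apply one controlled phase per bit, and remove the copies.

This rounding is the only approximation. With enough bits, its total error over the tree is at most $N^{-c'}$. We analyse the circuit with exact angles.

*Prepare.* Create $\sum_S\sqrt{\lambda_S}|S\rangle$ and load the angle bits. Then perform the following *loading step*, controlled by $S$.

- For each $j$, give every child its marker in $x(S,j)$ and, if it is starred, its rank among the stars.
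- For each $j$ and each slot $i$, create enough Bell pairs to teleport that slot. Keep one half at $v$. Put the other half in a port labelled $j$ at the $i$th starred child of $x(S,j)$.

To create such a pair, start with $|+\rangle$ at $v$ and copy it to all children. Use a Toffoli gate and the loaded information to write it into the chosen port, then remove the copies. If there is no $i$th star, the qubit stays in $|+\rangle$. All of this takes depth $O(t)$.

*Send.* Apply $T_S$, controlled by $S$, consuming $\mathsf A_v$. Then perform the following *delivery step*, a coherent form of teleportation [24].

- Controlled by $j$, rotate each data slot and its Bell-pair halves from the Bell basis to the computational basis.
- Copy $j$ and the resulting $O(1)$ outcome bits to all children. Different bits are copied in parallel, in $t+O(1)$ layers.
- Each child writes its marker into $\mathsf A_u$. If starred, it moves port $j$ into the data qubits of $\mathsf A_u$ and applies the Pauli correction. This takes depth $O(1)$.

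Finally, copy the markers into the $\mathsf B_u$. The depth of Send is $t+O(\log\log N)$.

*Clean.* Loading commutes with $T_S$. Let $\mathcal T$ be loading followed by delivery. For any state $|z\rangle$ of the slots that is zero on the unused slots,
$$\mathcal T\,|S,j\rangle|z\rangle|0\rangle=|S,j\rangle\,|\gamma_{S,j}\rangle\,|x(S,j),z\rangle_{(\mathsf A_u)}.\tag{4}$$
The leftover state $|\gamma_{S,j}\rangle$ does not depend on $z$, since teleportation outcomes do not depend on the teleported state.

Create dummy registers $\mathsf A_u'$ with zero data and with markers copied from the $\mathsf B_u$. Apply $\mathcal T^{-1}$ with these in place of the $\mathsf A_u$. By (4) with $z=0$, this resets both $|\gamma_{S,j}\rangle$ and the dummy registers. Unload the angle bits.

By (3), the only leftover is now $|\phi_x\rangle$, and $x$ is stored in the $\mathsf B_u$. Compute the index of $x$ by testing all $2^{O(t)}$ lists in parallel. Reverse the controlled preparation of $|\phi_x\rangle$, and uncompute the index. Clean has depth $O(t)$ and never touches an $\mathsf A_u$.

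*Compute.* Let $g$ be the bit vector marking unequal neighbouring entries of $x$. Then $f_v(x)$ is the first entry of $x$ if $g=0$, and is $*$ otherwise.

The weight of $g$ is at most $2k$, and there are at most $b^{2k}$ such vectors. By a union bound over random matrices, some binary matrix with $2kt+1$ rows annihilates none of the nonzero ones. Copy each bit of $g$ once per row, compute the row parities in parallel, and take their OR. This decides whether $g=0$ in depth $t+O(\log t)$.

Lemma 1 now applies with $\tau=t+O(\log\log N)$ and $L=O(t)$. The depth is $ht+O(t+h\log\log N)$, as claimed. ∎

### D. Products of channels

In this subsection, constants depend only on $D$. Norms and singular values $s_1\ge s_2\ge\cdots$ of linear maps refer to the Hilbert–Schmidt inner product, and $s_{D^2+1}=0$. Every channel on $\mathcal M_D$ satisfies $1\le s_1\le\sqrt D$.

**Lemma 3.** *Let $X:\mathcal M_D\to\mathcal M_D$, $A:\mathbb C^r\to\mathcal M_D$ and $C:\mathcal M_D\to\mathbb C^r$ have norm $O(1)$. If $s_{r+1}(X)\le\varepsilon$ and $\|CXA-\mathbb 1\|\le\varepsilon$, then $XACX=X+O(\varepsilon)$.*

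*Proof.* We may assume $\varepsilon$ is small. Truncating the singular value decomposition gives $X=X_1X_2+O(\varepsilon)$, with bounded factors passing through $\mathbb C^r$. The bounded square matrices $CX_1$ and $X_2A$ have product $\mathbb 1+O(\varepsilon)$. So $CX_1$ has a bounded inverse, and conjugating by it gives $(X_2A)(CX_1)=\mathbb 1+O(\varepsilon)$. Multiply by $X_1$ on the left and $X_2$ on the right. ∎

We also need the Łojasiewicz inequality [25]. If $f,g\ge0$ are continuous semialgebraic functions on a compact semialgebraic set and $g$ vanishes wherever $f$ does, then $g\le O(f^\gamma)$ for some $0<\gamma\le1$. Applied to the set of channels, it gives $\gamma=\gamma(D)$ such that every channel $\Theta$ satisfies
$$\min\{\|\Theta-P\|:\ P\text{ a channel},\ P^2=P\}=O(\|\Theta^2-\Theta\|^\gamma).\tag{5}$$

Fix a small $a\in(0,1)$, and put $\eta=N^{-a}$ and $\ell=\lceil N^a\rceil$. Divide the chain into *cells* of between $\ell$ and $2\ell$ qubits. From now on intervals are unions of cells, and the length $|I|$ is the number of cells.

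Call $I$ *$r$-live* if
$$s_r(\Phi_I)>c_0:=\tfrac12D^{-D^2/2}.$$
Every interval is $1$-live, and none is $(D^2+1)$-live.

Given an $r$-live interval, cut it from the left into successive shortest intervals with $s_{r+1}\le\eta$. Call these *atoms*. A remainder with $s_{r+1}>\eta$ may be left at the end. A *loop* is a union of consecutive atoms whose channel is within $O(\eta^\gamma)$ of an idempotent channel of rank $r$, where rank means rank as a linear map.

**Lemma 4.** *For large $N$, an $r$-live interval $I$ has the following properties.*

*(a) Each atom, and the remainder, can be divided into $O(\log N)$ intervals, each a single cell or $(r+1)$-live.*

*(b) Apart from the remainder, $I$ can be divided into $O(\eta^{-2D^4})$ intervals, each a single atom or a loop.*

*Proof.* (a) If $r=D^2$, all atoms are single cells and there is no remainder. Otherwise, an atom without its last cell is empty or has $s_{r+1}>\eta$. It therefore suffices to treat an interval with $s_{r+1}>\eta$.

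Cut it from the left into shortest intervals that are not $(r+1)$-live. Each consists of a possibly empty $(r+1)$-live interval and one further cell. Any leftover is $(r+1)$-live.

The product $s_1\cdots s_{r+1}$ is the norm of the $(r+1)$th exterior power, so it is submultiplicative. On each of the shortest intervals it is at most $D^{r/2}c_0\le1/2$. If there are $n$ of them, then $\eta^{r+1}\le2^{-n}D^{(r+1)/2}$. Hence $n=O(\log N)$.

(b) For an atom boundary $p$, let $\Gamma_p$ be the channel from the start of $I$ to $p$. Partition the set of channels into $O(\eta^{-2D^4})$ bins of diameter at most $\eta$.

Starting at a boundary $p$, go to the last boundary $p'$ for which $\Gamma_{p'}$ is in the same bin as $\Gamma_p$. Take $(p,p']$ as a piece if it is nonempty. Take the following atom, if any, as another piece, and repeat. No bin is used twice, which gives the stated count.

It remains to show that $(p,p']$ is a loop. Let $\Theta$ be its channel. Then $\Theta\Gamma_p=\Gamma_p+O(\eta)$. Since the piece contains an atom, $s_{r+1}(\Theta)=O(\eta)$. Since $\Phi_I$ factors through $\Gamma_p$, we have $s_r(\Gamma_p)\ge c_0/\sqrt D$.

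Let $A:\mathbb C^r\to\mathcal M_D$ be an isometry onto the top $r$ left singular vectors of $\Gamma_p$. It equals $\Gamma_p$ times a map of norm $O(1)$, so $\Theta A=A+O(\eta)$. Lemma 3 with $C=A^\dagger$ gives
$$\Theta=\Theta AA^\dagger\Theta+O(\eta)=AA^\dagger\Theta+O(\eta).$$
Multiplying the last expression by $\Theta$ on the left shows that $\Theta^2=\Theta+O(\eta)$.

By (5), $\Theta$ is within $O(\eta^\gamma)$ of an idempotent channel $P$. Then $s_r(P)\ge1-O(\eta^\gamma)$ and $s_{r+1}(P)=O(\eta^\gamma)$. Nonzero singular values of an idempotent are at least one, so $P$ has rank $r$. ∎

### E. Arbitrary matrix product state

Put $B=\lceil\eta^{-\gamma/2}\rceil$. Inside a loop, a split can be performed at nearly one doubling per layer.

**Lemma 5.** *Fix $D,a,c$. Let $I_1,\dots,I_m$ be consecutive nonempty unions of atoms in a loop, with $2\le m\le2B$, and let $I$ be their union. There is a circuit of depth $\log m+o(\log N)$, with $mN^{o(1)}$ gates and qubits, that performs this split on $|\psi\rangle$ with error $O(N^{-c-2})$.*

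*Proof.* We change basis locally so that the output is nearly thin.

*Step 1: factoring the channels.* Let the loop be $(p,p']$, with channel $\Theta=P+O(\eta^\gamma)$.

In a suitable basis, the fixed points of a channel have the form $0\oplus\bigoplus_\kappa\mathcal M_{d_\kappa}\otimes\rho_\kappa$ for some density matrices $\rho_\kappa$ [26]. For $P$ they form its range. Put $D'=\sum_\kappa d_\kappa\le D$, and let $\Pi_\kappa$ be the block projectors on $\mathbb C^{D'}$.

Let $J:\mathcal M_{D'}\to\mathcal M_D$ keep the diagonal blocks and attach the $\rho_\kappa$. Let $R:\mathcal M_D\to\mathcal M_{D'}$ apply $P$ and then trace out the $\rho_\kappa$. Both are channels, and
$$JR=P,\qquad RJ=\Delta,\qquad\Delta(X):=\sum_\kappa\Pi_\kappa X\Pi_\kappa.$$

Write $I_i=(p_{i-1},p_i]$, and define $J_i=\Phi_{(p,p_i]}J$ and $R_i=R\,\Phi_{(p_i,p']}$. We claim that
$$R_iJ_i=\Delta+O(\eta^\gamma),\qquad\Phi_{I_i}=J_iR_{i-1}+O(\eta^\gamma).\tag{6}$$
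The first statement follows from $R_iJ_i=R\Theta J$.

For the second, write $P=P_1P_2$ with bounded factors passing through $\mathbb C^r$ and $P_2P_1=\mathbb 1$. Take
$$X=\Phi_{I_i},\qquad A=\Phi_{(p,p_{i-1}]}P_1,\qquad C=P_2\Phi_{(p_i,p']}.$$
Then $s_{r+1}(X)=O(\eta)$, because $I_i$ contains an atom. Also $CXA=P_2\Theta P_1=\mathbb 1+O(\eta^\gamma)$. Since $XACX=J_iR_{i-1}$, Lemma 3 proves the claim.

*Step 2: local changes of basis.* Choose isometric dilations
$$\hat J_i:\mathbb C^{D'}\to F_i\otimes\mathbb C^D,\qquad\hat R_i:\mathbb C^D\to G_i\otimes\mathbb C^{D'},$$
where $F_i$ and $G_i$ have $q$ qubits each. The channel $\Delta$ has the dilation $\hat\Delta=\sum_\kappa|\kappa\rangle\otimes\Pi_\kappa$, where we take $|\kappa\rangle$ to be a computational-basis state of $F_i\otimes G_i$.

If two channels of bounded dimension are $\varepsilon$-close, their dilations are $O(\sqrt\varepsilon)$-close up to an isometry from the smaller environment to the larger. This is Uhlmann's theorem applied to their Choi states; see also [27]. By (6), there are isometries $W_i:\mathcal C_{I_i}\to G_{i-1}\otimes F_i$ and unitaries $U_i$ on $F_i\otimes G_i$ with
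$$W_iV_{I_i}=\hat J_i\hat R_{i-1}+O(\eta^{\gamma/2}),\qquad U_i\hat R_i\hat J_i=\hat\Delta+O(\eta^{\gamma/2}).\tag{7}$$

Regard $Y_i=F_i\otimes G_i$, for $1\le i<m$, as sites with $Q=4^q$ symbols. Add the end sites $Y_0=G_0$ and $Y_m=F_m$, padded with zeros. Let
$$\mathcal G=\Big(\bigotimes_{i=1}^{m-1}U_i\Big)\Big(\bigotimes_{i=1}^mW_i\Big),$$
restricted to $\mathcal C_I$. It is an isometry into these $m+1$ sites.

*Step 3: many walls are unlikely.* For $1\le i\le m-2$, let $\Omega_i$ project onto the strings with a wall between $Y_i$ and $Y_{i+1}$. By (7),
$$U_iU_{i+1}(W_{i+2}V_{I_{i+2}})(W_{i+1}V_{I_{i+1}})(W_iV_{I_i})=\hat J_{i+2}\,\hat\Delta\,\hat\Delta\,\hat R_{i-1}+O(\eta^{\gamma/2}).$$
The two copies of $\hat\Delta$ write the same label $\kappa$, so $\Omega_i$ annihilates the main term. Thus $\Omega_i$ times the left side has operator norm at most $\beta=O(\eta^{\gamma/2})$.

This is an operator-norm bound, so it holds whatever the memory contains. Indices at least three apart involve disjoint triples of intervals. For $n$ such indices, the bounds therefore multiply:
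$$\|\Omega_{i_1}\cdots\Omega_{i_n}\mathcal GV_I\|\le\beta^n.$$

Let $\Pi$ project onto the strings with at most $k=3n+1$ walls. Any other string has at least $3n$ walls away from the two ends. Among them, $n$ have indices congruent modulo three. A union bound gives
$$\|(\mathbb 1-\Pi)\mathcal GV_I\|^2\le(m\beta^2)^n=O(N^{-a\gamma n/2}).$$
Choose the constant $n$ so that $a\gamma n/2\ge2c+4$. By (2),
$$\varepsilon:=\|(\mathbb 1-\Pi)\mathcal G|\psi\rangle\|=O(N^{-c-2}).\tag{8}$$

*Step 4: the circuit.* An interval of the $Y$ sites consists of consecutive whole parts $I_i$ and at most two further $q$-qubit registers, together with any padding. Hence the support of $\mathcal G\mathcal C_I$ on it has dimension at most $D^24^q$.

Across that interval and its complement, $\Pi$ is a sum of at most $(k+1)Q^2$ product projectors. To see this, fix the interval's two end symbols and its number of internal walls. So the range of $Z_0=\Pi\mathcal G$ is $(k,E)$-thin for a constant $E$.

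Take the polar decomposition $Z_0=Z|Z_0|$. Implement $Z$ on $(\ker Z_0)^\perp$ by Lemma 2, with error $N^{-c-2}$. Write $\psi=\psi_0+\psi_1$ according to $\ker Z_0$ and its orthogonal complement.

We have $\mathbb 1-|Z_0|^2=\mathcal G^\dagger(\mathbb 1-\Pi)\mathcal G$, and $(1-x)^2\le1-x^2$ on $[0,1]$. It follows that each of
$$\|\psi_0\|,\qquad\|Z\psi_1-Z_0\psi\|,\qquad\|Z_0\psi-\mathcal G\psi\|$$
is at most $\varepsilon$. The circuit therefore produces $\mathcal G|\psi\rangle$ with error at most $3\varepsilon+N^{-c-2}$.

Two rounds of small gates undo the $U_i$ and the $W_i$, completing the split. ∎

*Proof of Theorem 1.* We first show, by downward induction on $r$, that an $r$-live interval $I$ can be split into single cells in depth at most
$$\log|I|+(D^2+1-r)\big(C_Da\log N+o(\log N)\big),\tag{9}$$
where $C_D$ depends only on $D$. For $r=D^2+1$ there is nothing to prove. Otherwise proceed in four steps, treating disjoint intervals in parallel and omitting splits with only one part.

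1. Split $I$ into loops, single atoms and the remainder, using Lemma 4(b) and an ordinary split. This costs $O_D(a\log N+1)$ layers.

2. Split each loop into atoms as follows. In an interval of length $w$ with at least two atoms, mark $B-1$ equally spaced interior points. Take an atom containing each point, together with the nonempty gaps between these atoms. This gives fewer than $2B$ parts, each a single atom or of length at most $w/B$. Apply Lemma 5, and repeat on the parts that are not single atoms.

3. Split each atom, and the remainder, into the pieces of Lemma 4(a). An ordinary split costs $O_D(\log\log N)$ layers.

4. Apply the induction hypothesis to the $(r+1)$-live pieces.

Suppose step 2 reaches an atom of length $w'$ after $j\ge1$ splits. Then $B^{j-1}w'\le|I|$. In particular, $j$ is bounded by a constant depending on $a$ and $D$. The depth spent in step 2 is at most
$$j\big(\log(2B)+o(\log N)\big)\le\log(|I|/w')+\log B+o(\log N).$$
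Here $\log B\le a\log N+1$. The leading term in step 4 is at most $\log w'$. Adding the four steps proves (9).

Now prepare $|\psi\rangle$ in the $q$-qubit register of the whole chain by a small gate, and apply (9) with $r=1$.

*Qubits and gates.* There are at most $N^{1-a}$ cells, so all splits together have at most $2N^{1-a}$ parts. They use $N^{1-a+o(1)}$ gates and qubits, even without reusing workspace. For large $N$ these fit among the $N$ output qubits. We place the final register of each cell on the first $q$ qubits of that cell.

*Expanding the cells.* It remains to map each cell's register to its physical qubits. Halve the cell repeatedly as long as both halves have at least $q$ qubits, storing each code space on the first $q$ qubits of its piece. Finish with a small gate on each final piece. This is exact and uses no outside qubits. It costs $O_D(N)$ gates and depth $O_D(\log\ell)=O_D(a\log N+1)$.

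*Error.* With exact splits, the state at every stage would be $|\psi\rangle$ encoded in the current code spaces. Replace the exact splits by those of Lemma 5, one at a time. There are at most $N$ replacements, each contributing $O(N^{-c-2})$. The total error, including any imperfectly reset workspace, is at most $N^{-c}$ for large $N$.

*Depth.* The total is at most $\log N+C_D'a\log N+o(\log N)$, with $C_D'$ depending only on $D$. Choose $a<\delta/(2C_D')$. ∎

## IV. Conclusion

For every fixed bond dimension $\chi\ge2$ and every fixed inverse-polynomial accuracy, the worst-case depth of preparing an $N$-qubit matrix product state is
$$(1+o(1))\log_2N.$$
The upper bound uses linearly many gates and no ancillas. The lower bound holds even with arbitrary two-qubit gates and unlimited ancillas. To leading order, no such state needs more depth than the GHZ state. The W state attains the same leading depth with an exact circuit.

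These results are asymptotic. The threshold in Theorem 1 depends on the constants in (5) and has not been estimated, so we claim no advantage at present device sizes. We have also not bounded the classical cost of finding the general circuit. It remains open whether the coefficient one can be reached exactly for every MPS, and how fast $\chi$ may grow with $N$ before a larger coefficient becomes necessary.
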